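\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\ub}{\bar u}

\title{Iterated nonlinear transforms of heat equation solutions describe cell proliferation and diffusion to any order for all time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The density of a growing and spreading cell population is often modeled by a reaction-diffusion equation with Richards growth. Mishra, Kumar, Shah and Singh proposed to describe it by a pointwise nonlinear transform of one solution of the heat equation. We show that every formula of that kind has worst-case error at least $\frac12-o(1)$ at large times, and that iteration removes this obstruction. For each $N$ we combine heat solutions and growth transforms, using $K$ steps per unit time, and prove that the relative error is at most $CK^{-N}$ at every point and at every time. The constant is independent of the time and of the initial density, which may be any measurable function between zero and the carrying capacity, in any dimension. In particular, the approximate invasion fronts never drift away from the true ones. The key step is a time-uniform bound for the equation linearized about an arbitrary solution. At first order we also obtain two-sided bounds with explicit constants.

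\medskip
\noindent\textit{\textbf{Keywords:}} Richards growth; Fisher--KPP equation; nonlinear transforms; operator splitting; uniform-in-time error bounds
\end{abstract}

\section{Introduction}

\noindent Cells fill empty space by dividing and by moving. If their density $u$ is uniform and is measured relative to the carrying capacity, division is described by a growth law
\begin{equation}\label{grow}
\frac{du}{dt}=F(u).
\end{equation}
Random motion adds diffusion. In dimensionless variables this gives the Fisher--KPP equation \cite{fisher,kpp}
\begin{equation}\label{rde}
u_t=\Delta u+F(u),\qquad u(x,0)=u_0(x)\in[0,1],\qquad x\in\R^d .
\end{equation}
Our main example is the Richards law $F(u)=u(1-u^{1/m})$ with $m>0$ \cite{richards}. A diffusivity $D$, a growth rate $a$ and a carrying capacity $b$ are restored by rescaling $x$, $t$ and $u$.

There is a long tradition of approximating \eqref{rde} by a transform of a heat equation solution, going back to Montroll \cite{montroll}. Mishra, Kumar, Shah and Singh \cite{source} gave two such formulas for Richards growth and fitted them to scratch assays. These formulas solve modified equations, and \cite{source} does not bound their distance from the solution of \eqref{rde}. The companion work \cite{companion} gives a comparison on bounded time intervals. For logistic growth, the usual transform is known to misplace the front by an amount of order $\log t$ \cite{ped,bramson}. Puri and Wiese \cite{pw} corrected it by a hierarchy of linear equations with variable coefficients, and supported its convergence numerically.

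A second tradition lets growth and diffusion act in turn. High orders are then reached by Richardson extrapolation, as proved for reaction-diffusion systems by Descombes \cite{descombes}; see \cite{dddllm} for local errors near steep fronts. The usual analysis relies on Gronwall's inequality, so its constant grows exponentially with the final time. Bounds uniform in time are known for solutions that approach a stable equilibrium \cite{ss}, and, in the sense of shadowing, near hyperbolic equilibria \cite{ls}. An invasion falls under neither case, since the front always advances into the unstable state $u=0$. Indeed, standard finite difference schemes change the front speed \cite{evs}, and their error eventually becomes of order one.

Here we join the two traditions and prove an error bound of arbitrary order on the whole time axis. The extrapolated splitting that we use is classical. The bound is, to our knowledge, the first one for general solutions of \eqref{rde} that is uniform in time. The closest result in spirit is Bal's theorem for scattering states of the linear Schr\"odinger equation \cite{bal}, where splitting errors arise only where the potential acts and dispersion makes them summable. In our problem errors arise only where crowding acts. However, that region moves with the solution, and errors made there can be amplified exponentially, so a different argument is needed.

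\subsection{Objectives}

\begin{enumerate}
\item Build, from heat solutions and the growth law alone, densities that match the solution of \eqref{rde} to any prescribed order, uniformly in space, time and initial data.
\item Obtain explicit two-sided bounds for the simplest of these densities.
\item Prove that one transform cannot give such accuracy, and draw the consequences for parameter fitting.
\end{enumerate}
Methods defines the transforms and states three estimates. Results contains the theorems and their proofs. Limitations are treated in the Discussion, which is followed by the Conclusion. The three estimates are proved in the Supplementary Material at the end.

\section{Methods}

\subsection{Cell proliferation model and diffusion}

\noindent We allow every growth law of the form
\begin{equation}\label{class}
F(u)=u\,(1-V(u)),\qquad V(u)=q(u^n),\qquad n>0,
\end{equation}
where $q\in C^\infty([0,\infty))$, $q(0)=0$, $q(1)=1$ and $q'>0$. The Richards law is the case $q(y)=y$, $n=1/m$. In general $F$ need not be concave. Put $\kappa(u)=uV'(u)$. Then $F'=1-V-\kappa$, and on $[0,1]$ both $V$ and $\kappa$ lie between two positive multiples of $u^n$.

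The datum $u_0$ is measurable, takes values in $[0,1]$, and is not zero almost everywhere. Sharp scratch edges and empty regions are therefore allowed. For $t>0$ the profile $u(t)=u(\cdot,t)$ is smooth and $0<u\le1$. Let $P_t=e^{t\Delta}$ be the heat semigroup. Since $0\le F(u)\le u$,
\begin{equation}\label{basic}
P_ru(t)\le u(t+r)\le e^rP_ru(t)\qquad(t,r\ge0).
\end{equation}
Constants $C,c>0$ may depend on $d$, $F$, the order $N$ and the auxiliary parameters in each statement. \emph{They never depend on $u_0$, $x$, $t$ or the step sizes.}

\subsection{Nonlinear transforms of heat equation solutions}

\noindent Let $G(z)=\exp\int_{1/2}^z dy/F(y)$ for $0<z<1$. In this notation the formulas of \cite{source}, started from $u_0$, are
\begin{equation}\label{ansatz}
\text{Ansatz I: }\ \log G(U)=P_t\log G(u_0),\qquad
\text{Ansatz II: }\ G(U)=e^t\,P_tG(u_0).
\end{equation}
Both have the form $U=g(P_tH(u_0))$ with pointwise functions $g$ and $H$.

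We use instead the flow $\Phi_t$ of \eqref{grow}. It is increasing, maps $[0,1]$ and $[0,2]$ into themselves for $t\ge0$, and satisfies $G(\Phi_t(z))=e^tG(z)$ on $(0,1)$. For the Richards law
\begin{equation}\label{Phi}
\Phi_t(z)=\frac{e^tz}{\big[1+(e^{t/m}-1)\,z^{1/m}\big]^{m}} .
\end{equation}
The construction has three parts.

\medskip\noindent\textbf{One transform.} Solve the heat equation for a time $\tau$ and transform the result:
\[
T_\tau v=\Phi_\tau(P_\tau v).
\]

\noindent\textbf{One step of order $N$.} For an integer $N\ge1$ set
\begin{equation}\label{M}
M_\tau v=\sum_{j=1}^Nc_j\,(T_{\tau/j})^j\,v,\qquad c_j=\prod_{\substack{1\le i\le N\\ i\ne j}}\frac{j}{j-i}.
\end{equation}
For example, $M_\tau=T_\tau$ if $N=1$, and $M_\tau=2(T_{\tau/2})^2-T_\tau$ if $N=2$. The $c_j$ are the Lagrange weights for extrapolating from the nodes $1,\frac12,\dots,\frac1N$ to $0$. Hence
\begin{equation}\label{weights}
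\sum_jc_j=1,\qquad \sum_jc_j\,j^{-i}=0\quad(1\le i\le N-1).
\end{equation}

\noindent\textbf{The density.} For an integer $K\ge1$ let $t_k=(k/K)^{N+1}$ if $0\le k\le K$, and $t_k=k/K$ if $k\ge K$. The short initial steps resolve rough data. Define
\begin{equation}\label{U}
U(0)=u_0,\qquad U(t)=M_{t-t_k}U(t_k)\quad\text{for }t_k<t\le t_{k+1}.
\end{equation}
Computing $U(t)$ takes at most $\frac12N(N+1)\lceil K\max(t,1)\rceil$ heat solutions.

\subsection{Estimates used in the error analysis}

\noindent The first estimate compares nearby values of $u$. Inequalities of this type appear in \cite{bhr,hh}; we prove the version that we need.

\begin{lemma}\label{local}
Let $t>0$, $\ell=\min(t,1)$ and $0<\varepsilon<1$.
\begin{itemize}
\item[(a)] If $|r|,|r'|\le\varepsilon\ell/4$, then $u(y,t+r)\le Ce^{C|x-y|^2/\ell}\,u(x,t+r')^{1-\varepsilon}$.
\item[(b)] For all $k,l\ge0$, we have $|\partial_t^k\nabla^lu|\le C\ell^{-k-l/2}u^{1-\varepsilon}$ at time $t$.
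\item[(c)] If $t\ge1$ and $0<\theta\le1$, then $|\nabla u(t)|^2\le C\,u(t)\,u(t+\theta)$.
\end{itemize}
\end{lemma}

Errors are transported by the linearized operator
\[
\cL w=w_t-\Delta w-F'(u)\,w .
\]
Let $Q(t,r)$ be its solution operator from time $r$ to time $t$. It preserves positivity. Since $\cL u=\kappa(u)u\ge0$,
\begin{equation}\label{Qu}
Q(t,r)\,u(r)\le u(t).
\end{equation}
The next estimate is the source of uniformity in time. It says that a forcing slightly smaller than $u$ has a bounded relative effect, however long it acts.

\begin{lemma}\label{green}
For every $\sigma>0$ and all $t>0$,
\[
\int_0^tQ(t,r)\big[u(r)^{1+\sigma}\big]\,dr\le C\,u(t).
\]
\end{lemma}

For $\sigma\ge n$ this follows at once from $\cL u=\kappa u$. We need $\sigma<n$, because the derivatives of $u$ are not bounded by a multiple of $u$ in a Gaussian tail.

The last estimate says that one step produces a forcing of exactly this kind.

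\begin{lemma}\label{step}
There is $\theta>0$, depending only on $d,F,N$, with the following property. Let $t>0$, $\tau>0$ and $\delta^2:=\tau/\min(t,1)\le\theta$. Let $v$ be measurable with $|v-u(t)|\le\eta\,u(t)$, where $\eta\le\frac12$. Then
\[
\big|M_\tau v-u(t+\tau)-Q(t+\tau,t)\,[v-u(t)]\big|\le C\tau\,\big(\delta^{2N}+\delta\eta+\eta^2\big)\,u(t+\tau)^{1+n/2}.
\]
\end{lemma}

\section{Results}

\noindent Table~\ref{summary} collects the error bounds proved in this section.

\begin{table}[htbp]
\centering
\caption{Accuracy of the transforms as approximations of \eqref{rde}.}\label{summary}
\begin{tabular}{lll}
\toprule
Density & Error & Theorem\\
\midrule
$U$ of \eqref{U} & relative error $\le CK^{-N}$ for all $t$ and $u_0$ & \ref{main}\\
$(T_\tau)^ku_0$, Richards law & relative error $\le e^\tau-1$ for all $k$ and $u_0$ & \ref{first}\\
$g(P_tH(u_0))$, including \eqref{ansatz} & worst-case error $\ge\frac12-o(1)$ as $t\to\infty$ & \ref{single}\\
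\bottomrule
\end{tabular}
\end{table}

\subsection{Accuracy of every order for all time}

\begin{theorem}\label{main}
Let $F$ satisfy \eqref{class} and let $N\ge1$. There are $C$ and $K_0$, depending only on $d$, $F$ and $N$, such that for every datum $u_0$ and every $K\ge K_0$ the density \eqref{U} is well defined and
\[
\sup_{t>0}\ \sup_{x\in\R^d}\ \left|\frac{U(x,t)}{u(x,t)}-1\right|\le\frac{C}{K^N}.
\]
\end{theorem}

\begin{proof}
Put $\tau_k=t_{k+1}-t_k$ and $\delta_k^2=\tau_k/\min(t_k,1)$. Then
\begin{equation}\label{mesh}
\tau_k\le\frac{Ck^N}{K^{N+1}},\quad \delta_k^2\le\frac Ck\quad(1\le k<K),\qquad\quad \tau_k=\delta_k^2=\frac1K\quad(k\ge K).
\end{equation}
Fix $k_0$, independent of $K$, such that $\delta_k^2\le\theta$ whenever $k,K\ge k_0$.

\emph{The first $k_0$ steps.} On $[0,2]$ we have $\Phi_\tau(z)=(1+O(\tau))z$. Hence $M_\tau v=(1+O(\tau))P_\tau v$ for $0\le v\le2$. For large $K$ and $t\le t_{k_0}$, it follows that $0\le U(t)\le2$ and $U(t)=(1+O(t))P_tu_0$. By \eqref{basic}, also $u(t)=(1+O(t))P_tu_0$. The relative error up to time $t_{k_0}$ is thus at most $Ct_{k_0}\le CK^{-N-1}$.

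\emph{Induction.} Let $\eta=C_*K^{-N}\le\frac12$, with $C_*$ to be chosen. Suppose that $k\ge k_0$ and that $|U-u|\le\eta u$ at the times $t_{k_0},\dots,t_k$. Let $t\in(t_k,t_{k+1}]$. We rename $t$ as $t_{k+1}$, which can only decrease $\tau_k$ and $\delta_k$. Repeated use of Lemma~\ref{step} gives
\begin{equation}\label{duhamel}
U(t)-u(t)=Q(t,t_{k_0})\big[U(t_{k_0})-u(t_{k_0})\big]+\sum_{i=k_0}^kQ(t,t_{i+1})R_i,
\end{equation}
where
\[
|R_i|\le C\tau_i\lambda_i\,u(t_{i+1})^{1+n/2},\qquad\lambda_i=\delta_i^{2N}+\delta_i\eta+\eta^2.
\]
Let $\lambda=K^{-N}+K^{-1/2}\eta+\eta^2$. By \eqref{Qu}, the first term of \eqref{duhamel} is at most $C\lambda u(t)$ in absolute value. By \eqref{Qu} and \eqref{mesh}, the terms with $i<K$ contribute at most
\[
Cu(t)\sum_{i<K}\tau_i\lambda_i\le C\lambda\,u(t).
\]

For $i\ge K$ we have $\lambda_i\le\lambda$. Since $F'$ is bounded, Jensen's inequality and \eqref{basic} give, for $r\in[t_i,t_{i+1}]$,
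\[
Q(t_{i+1},r)\big[u(r)^{1+n/2}\big]\ge c\,\big(P_{t_{i+1}-r}u(r)\big)^{1+n/2}\ge c\,u(t_{i+1})^{1+n/2}.
\]
Integrate in $r$, apply $Q(t,t_{i+1})$ and sum over $i$. By Lemma~\ref{green}, these terms contribute at most
\[
C\lambda\int_0^tQ(t,r)\big[u(r)^{1+n/2}\big]dr\le C\lambda\,u(t).
\]

Altogether $|U(t)-u(t)|\le C_1\lambda\,u(t)$, with $C_1$ independent of $C_*$, $K$ and $k$. Take $C_*=2C_1$. For large $K$ the first $k_0$ steps satisfy the induction hypothesis, and $C_1(K^{-1/2}+\eta)\le\frac12$. Then $C_1\lambda\le\eta$, which closes the induction.
\end{proof}

Thus relative accuracy $\epsilon$ up to time $t$ requires only $O((1+t)\epsilon^{-1/N})$ heat solutions. By even reflection, the theorem also holds in a rectangular box with no-flux walls, with constants independent of the size of the box.

The theorem also controls invasion fronts. Bramson's theorem \cite{bramson} applies when $F\in C^1[0,1]$, $F(0)=F(1)=0$, $F>0$ on $(0,1)$, $F'\le1$, and $1-F'(u)=O(u^\rho)$ for some $\rho>0$. All laws \eqref{class} meet these conditions. It states that for $d=1$ and $u_0=\one_{(-\infty,0)}$,
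\begin{equation}\label{bram}
u\big(2t-\tfrac32\log t+y,\ t\big)\to\phi(y)\qquad\text{uniformly in }y\text{ as }t\to\infty,
\end{equation}
where $\phi$ is a decreasing wave profile from $1$ to $0$. Theorem~\ref{main} therefore gives, for each fixed $K\ge K_0$,
\[
\limsup_{t\to\infty}\ \sup_y\big|U\big(2t-\tfrac32\log t+y,\ t\big)-\phi(y)\big|\le CK^{-N}.
\]
So $U$ has exactly the right speed and exactly the right logarithmic delay.

\subsection{Explicit bounds at first order}

\noindent For the Richards law, plain iteration gives bounds with no unknown constant and no restriction on the step. Ordered barriers built from alternating steps have been used for a related free boundary problem \cite{dfps}. The point here is that the gap between the barriers does not grow.

\begin{theorem}\label{first}
Let $F$ be the Richards law. For all $\tau>0$, $k\ge1$ and $u_0$, in every dimension,
\[
u(k\tau)\ \le\ (T_\tau)^ku_0\ \le\ \Phi_\tau\big(u(k\tau)\big).
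\]
The relative error is therefore at most $e^\tau-1$. The absolute error is at most $\tau\max_{[0,1]}F$, which is $\tau/4$ for logistic growth.
\end{theorem}

\begin{proof}
Let $S_t$ be the solution map of \eqref{rde}, and let $0\le f\le1$ be nonzero. By \eqref{Phi}, $\Phi_t$ is concave. Hence $w=\Phi_t(P_tf)$ satisfies
\[
w_t-\Delta w-F(w)=-\Phi_t''(P_tf)\,|\nabla P_tf|^2\ge0 .
\]
As $F$ is concave, $w=P_t\Phi_t(f)$ satisfies $w_t-\Delta w=P_tF(\Phi_t(f))\le F(w)$ by Jensen's inequality. The comparison principle gives $P_\tau\Phi_\tau\le S_\tau\le\Phi_\tau P_\tau$. All these maps preserve order, and $u_0\le\Phi_\tau(u_0)$. Therefore
\[
S_{k\tau}u_0\le(\Phi_\tau P_\tau)^ku_0\le(\Phi_\tau P_\tau)^k\Phi_\tau u_0=\Phi_\tau(P_\tau\Phi_\tau)^ku_0\le\Phi_\tau S_{k\tau}u_0.\qedhere
\]
\end{proof}

\subsection{One transform is not enough}

\noindent The failure of the logistic transform at the front is known \cite{ped,pw}. The next result shows that no other choice of transformation functions repairs it.

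\begin{theorem}\label{single}
Let $F$ satisfy \eqref{class}, and define
\[
\mathcal E(t)=\inf_{g,H}\ \sup_{u_0}\ \sup_x\big|u(x,t)-g\big(P_tH(u_0)(x)\big)\big| .
\]
Here $g:\R\to\R$ and $H:(0,1)\to\R$ are arbitrary and may depend on $t$, and $u_0$ ranges over data taking two values in $(0,1)$. Then $\mathcal E(t)\to\frac12$ as $t\to\infty$.
\end{theorem}

\begin{proof}
The choice $g\equiv\frac12$ gives $\mathcal E\le\frac12$. For the lower bound we may use data that depend on one coordinate, so let $d=1$. Fix a large $t$. For $A\subset\R$, let $u^A$ be the solution whose datum is $\frac12$ on $A$ and $e^{-2t}$ elsewhere. The value of the formula at $x$ depends on $A$ only through $P_t\one_A(x)$. We find two sets that give the same value but very different densities.

Let $A=(-\infty,0)$ and $x_t=2t-\log t$. Then
\[
\pi_t:=P_t\one_A(x_t)\sim\frac{\sqrt t\,e^{-t}}{2\sqrt\pi}.
\]
Since $F'\le1$, the function $u^A(t)$ exceeds the solution with datum $\one_A$ by at most $e^te^{-2t}$. By \eqref{bram}, $u^A(x_t,t)\to0$.

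Let $B=\bigcup_{k\in\mathbb Z}[k,k+\mu]$. By continuity we can choose $\mu\in(0,1)$ with $P_t\one_B(x_t)=\pi_t$. The periodized heat kernel is bounded above and below for times $r\ge1$, so $c\mu\le P_r\one_B\le C\mu$. Hence $\mu\ge c\pi_t$, and $u^B(1)\ge\frac12P_1\one_B\ge c\pi_t$. By comparison, $u^B(t)\ge\Phi_{t-1}(c\pi_t)$. As $G(z)\ge cz$ near $0$,
\[
G\big(\Phi_{t-1}(c\pi_t)\big)=e^{t-1}G(c\pi_t)\ge c\sqrt t\to\infty .
\]
Thus $u^B(x_t,t)\to1$. The formula assigns the same number to $u^A(x_t,t)$ and $u^B(x_t,t)$, so it misses one of them by at least $\frac12-o(1)$.
\end{proof}

\subsection{Estimates of parameters}

\noindent For the Richards law, every constant in the proofs is locally bounded in $n$. Theorem~\ref{main} therefore holds uniformly for $m$ in a compact subset of $(0,\infty)$. The parameters $D,a,b$ enter only by rescaling, provided the initial density is at most $b$.

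Suppose that parameters are fitted, as in \cite{source}, by minimizing the Euclidean norm of the residuals of $J$ observations. By the triangle inequality, replacing the true solution by $U$ changes this objective by at most $Cb\sqrt J\,K^{-N}$. This holds wherever and however late the observations are made.

Lemma~\ref{green} also bounds the sensitivity to the Richards exponent. The derivative $w=\partial_nu$ starts from zero and solves $\cL w=u^{1+n}\log(1/u)$. The right side lies between $0$ and $Cu^{1+n/2}$, so
\[
0\le\partial_n\log u\le C\qquad\text{for all }x,\ t\text{ and }u_0 .
\]
A small error in $m$ therefore never grows into a large error in the predicted density. For the same reason, waiting longer cannot make a single observation arbitrarily sensitive to $m$.

\section{Discussion}

\noindent Two facts explain the uniformity in time. First, the construction is exact for the equation $u_t=\Delta u+u$ that governs the leading edge, so each step makes an error smaller than $u$ by a positive power of $u$. Second, by Lemma~\ref{green}, such errors have a bounded total effect. Neither fact requires the solution to resemble a travelling wave. The theorem therefore covers colliding fronts, closing scratches and slowly decaying tails together.

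The results have limitations. The heat solutions are taken to be exact. A spatial grid perturbs the leading edge, and its error needs a separate analysis. The constants in Theorem~\ref{main} are not explicit, unlike those in Theorem~\ref{first}. Growth laws with an Allee effect and density-dependent diffusion lie outside our assumptions. Finally, we report no computations and have not refitted the data used in \cite{source}. Theorem~\ref{single} is a worst-case statement about large times, and it does not rule out good fits of \eqref{ansatz} to short experiments.

\section{Conclusion}

\noindent One nonlinear transform of a heat solution cannot follow the Richards reaction-diffusion equation over long times for general data. Iterated and extrapolated transforms can. For every $N$ they have relative error $O(K^{-N})$ at all points and all times, for every initial density between zero and the carrying capacity. The transform method thus yields approximations of the reaction-diffusion model itself, with errors that do not grow with the duration of the experiment.

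\section*{Supplementary Material}

\subsection*{S1. Proof of Lemma \ref{local}}

Let $\Gamma_\mu$ be the heat kernel at time $\mu$, and let $f=u(t-\ell)$.

(a) Put $\mu=\ell+r$ and $\nu=\ell+r'$. Since $0\le f\le1$, H\"older's inequality gives
\[
P_\mu f(y)\le\big(P_\nu f(x)\big)^{1-\varepsilon}\Big(\int\Gamma_\mu(y-z)^{1/\varepsilon}\,\Gamma_\nu(x-z)^{1-1/\varepsilon}\,dz\Big)^{\varepsilon}.
\]
We have $\nu/\mu\ge1-\varepsilon/2$. The Gaussian integral therefore converges and is at most $Ce^{C|x-y|^2/\ell}$. By \eqref{basic}, $u(t+r)\le e^2P_\mu f$ and $P_\nu f\le u(t+r')$. This proves (a).

(b) First let $k=0$. We use induction on $l$, for all $\varepsilon$ at once; the case $l=0$ is trivial. Let $|\alpha|=l$ and $w=\partial^\alpha u$. For $l\ge1$, the function $w_t-\Delta w=\partial^\alpha F(u)$ is a sum of terms $F^{(i)}(u)\,\partial^{\alpha_1}u\cdots\partial^{\alpha_i}u$ with $\alpha_1+\dots+\alpha_i=\alpha$. Also $|F^{(i)}(u)|\le Cu^{1-i}$ for all $i\ge0$. By the induction hypothesis, both $|w|$ and $|w_t-\Delta w|$ are at most $C\ell^{-l/2}u^{1-(l+1)\varepsilon}$.

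On the cylinder $Z=B_\rho(x)\times[t-\rho^2,t]$ with $\rho^2=\varepsilon\ell/4$, the interior gradient estimate for the heat equation reads
\[
|\nabla w(x,t)|\le C\Big(\rho^{-1}\sup_Z|w|+\rho\sup_Z|w_t-\Delta w|\Big).
\]
By (a), $\sup_Zu\le Cu(x,t)^{1-\varepsilon}$. As $\varepsilon$ is arbitrarily small, the claim follows for $l+1$. Time derivatives are expressed through \eqref{rde} as sums of products of the $F^{(i)}(u)$ and spatial derivatives, and the same counting of powers applies.

(c) Now $\ell=1$. For $w\ge0$ and $\mu>0$, the Cauchy--Schwarz inequality and the bound $|\nabla\Gamma_\mu|^2/\Gamma_\mu\le C\mu^{-1}\Gamma_{(1+\theta)\mu}$ give
\[
|\nabla P_\mu w|^2\le C\mu^{-1}\,(P_\mu w)\,(P_{(1+\theta)\mu}w).
\]
Duhamel's formula is $u(t)=P_1f+\int_0^1P_\mu w_\mu\,d\mu$, where $w_\mu=F(u(t-\mu))$ satisfies $0\le w_\mu\le eP_{1-\mu}f$. Moreover $P_{1+\theta\mu}f\le2^{d/2}P_{1+\theta}f$. Hence
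\[
|\nabla u(t)|\le C\Big(1+\int_0^1\mu^{-1/2}d\mu\Big)\big(P_1f\cdot P_{1+\theta}f\big)^{1/2}.
\]
Together with \eqref{basic}, this proves (c). \qed

\subsection*{S2. Proof of Lemma \ref{green}}

By \eqref{Qu}, the times $r\le1$ contribute at most $u(t)$. We may also assume $\sigma\le n$. It suffices to find a smooth function $\chi$ on $\R^d\times[1,\infty)$ with
\begin{equation}\label{goal}
0\le\chi\le1,\qquad\cL(u\chi)\ge c\,u^{1+\sigma}.
\end{equation}
Indeed, the comparison principle for bounded functions then gives $c\int_1^tQ(t,r)[u(r)^{1+\sigma}]\,dr\le u(t)\chi(t)\le u(t)$.

Put
\[
p=\nabla\log u,\qquad s=|p|^2,\qquad\cD=\partial_t-\Delta-2p\cdot\nabla,\qquad\cA=\cD+\kappa(u).
\]
Then $\cL(u\chi)=u\,\cA\chi$. The equation for $\log u$ gives the following identities, of the kind used for differential Harnack inequalities \cite{clpw}:
\[
\cD\log u=1-V-s,\qquad\cD p=-\kappa p,\qquad\cD s=-2\kappa s-2|\nabla p|^2 .
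\]
In particular,
\begin{equation}\label{bochner}
\cA1=\kappa,\qquad\cA(1-s)=\kappa(1+s)+2|\nabla p|^2 .
\end{equation}
Fix $\gamma=\sigma/4$ and $\varepsilon=\sigma/(4+4n)$.

\medskip\noindent\emph{Step 1: gaining a small power of $u$.} For $\beta>0$ let $g_\beta=1-(1+\beta)s$. Then $\cD u^\beta=\beta u^\beta(g_\beta-V)$. The product rule $\cD(vw)=v\cD w+w\cD v-2\nabla v\cdot\nabla w$ gives
\[
\cD(u^\beta g_\beta)=\beta u^\beta g_\beta(g_\beta-V)+2(1+\beta)u^\beta\big(\kappa s+|\nabla p|^2\big)+4\beta(1+\beta)u^\beta\,p\cdot(\nabla p)p .
\]
Hence, for $\beta\in\{\gamma,2\gamma\}$,
\[
\cA(u^\beta g_\beta)\ge\beta u^{2\gamma}g_\beta^2-Cu^n(1+s)-Cu^\gamma s|\nabla p| .
\]
The affine functions $g_\gamma$ and $g_{2\gamma}$ of $s$ are linearly independent, so $\gamma g_\gamma^2+2\gamma g_{2\gamma}^2\ge c_0(1+s^2)$ for some $c_0>0$. Add the two inequalities, and use Young's inequality to absorb $Cu^\gamma s|\nabla p|$ into $c_0u^{2\gamma}s^2+C|\nabla p|^2$. This gives
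\[
\cA\big(u^\gamma g_\gamma+u^{2\gamma}g_{2\gamma}\big)\ge c_0u^{2\gamma}-Cu^n(1+s)-C|\nabla p|^2 .
\]
By \eqref{bochner}, for a large constant $A_0$ the function $f=u^\gamma g_\gamma+u^{2\gamma}g_{2\gamma}+A_0(1-s)$ satisfies
\[
\cA f\ge c_0u^{2\gamma},\qquad-Cs\le f\le C .
\]

\noindent\emph{Step 2: restoring positivity.} Let $\tilde u(t)=u(t+\varepsilon/4)$ and $\zeta=\tilde u/u$. Parts (c) and (a) of Lemma~\ref{local} give
\[
s\le C\zeta,\qquad\zeta\le Cu^{-\varepsilon}.
\]
Since $\tilde u$ also solves the equation in \eqref{rde},
\[
\cA\zeta=\frac{\cL\tilde u}{u}=\zeta\big(V(u)+\kappa(u)-V(\tilde u)\big)\ge-Cu^{n-(1+n)\varepsilon}=-Cu^{n-\gamma}.
\]
Choose $A_1>0$ so that $f+A_1\zeta\ge0$. Because $2\gamma<n-\gamma<n$, Young's inequality gives
\[
A_1\cA\zeta\ge-\tfrac{c_0}2u^{2\gamma}-Cu^n .
\]
As $\cA1=\kappa\ge cu^n$, for a large constant $A_2$ the function $\chi_1=f+A_1\zeta+A_2$ satisfies
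\[
\cA\chi_1\ge\tfrac{c_0}2u^{2\gamma},\qquad0\le\chi_1\le Cu^{-\varepsilon}.
\]

\noindent\emph{Step 3: restoring boundedness.} Let $\Theta(y)=y/(1+y)$ and $\chi=\Theta(\chi_1)$. Since $\Theta''\le0$ and $\Theta(y)\ge y\Theta'(y)$ for $y\ge0$,
\[
\cA\chi=\Theta'\cD\chi_1-\Theta''|\nabla\chi_1|^2+\kappa\Theta\ \ge\ \frac{\cA\chi_1}{(1+\chi_1)^2}\ \ge\ c\,u^{2\gamma+2\varepsilon}\ \ge\ c\,u^\sigma .
\]
This is \eqref{goal}. \qed

\subsection*{S3. Proof of Lemma \ref{step}}

Write $\ub=u(t)$ and $\ell=\min(t,1)$, so that $\tau\le\delta^2=\tau/\ell$. For numbers $\lambda\ge0$ and $\alpha$, we write
\[
f\prec\lambda\ub^\alpha
\]
if for every $\varepsilon>0$ there are $C,\theta>0$ such that $|f|\le C\lambda\ub^{\alpha-\varepsilon}$ whenever $\delta^2\le\theta$. Only finitely many such relations are used. By Lemma~\ref{local}(a), it suffices to show that the left side in Lemma~\ref{step} is $\prec\tau(\delta^{2N}+\delta\eta+\eta^2)\,\ub^{1+n}$.

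\medskip\noindent\emph{Step 1: rules of calculation.} Let $0\le r\le\tau$. Integrating Lemma~\ref{local}(a) against $\Gamma_r$, with $r/\ell$ small, shows that for $\alpha>0$
\begin{equation}\label{ruleP}
f\prec\lambda\ub^\alpha\quad\Longrightarrow\quad P_rf\prec\lambda\ub^\alpha .
\end{equation}
Let $\Lambda=1-F'(\ub)$. We have $|\nabla\Lambda|\le C\ub^{n-1}|\nabla\ub|$. By Lemma~\ref{local}(a) and (b), for small $\varepsilon$,
\[
|\Lambda(y)-\Lambda(x)|\le C\ell^{-1/2}|x-y|\,e^{C|x-y|^2/\ell}\,\ub(x)^{n-\varepsilon}.
\]
Integrating against $\Gamma_r$ in the same way gives
\begin{equation}\label{ruleC}
f\prec\lambda\ub\quad\Longrightarrow\quad P_r(\Lambda f)-\Lambda P_rf\prec\delta\lambda\,\ub^{1+n}.
\end{equation}

For $\alpha>0$, let $\cC_\alpha$ be the class of functions $f(x,r)$, $0\le r\le\tau$, with continuous derivatives satisfying
\[
\partial_r^k\nabla^lf\prec\ell^{-k-l/2}\,\ub^\alpha\qquad(2k+l\le2N).
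\]
The following facts hold uniformly in $\xi\in[0,1]$.
\begin{itemize}
\item[(i)] $u(t+\xi r)\in\cC_1$ and $1/u(t+\xi r)\prec\ub^{-1}$. This is Lemma~\ref{local}(a) and (b).
\item[(ii)] If $f\in\cC_\alpha$, then $e^{\xi r}f$ and $P_{\xi r}f$ lie in $\cC_\alpha$. For the latter use \eqref{ruleP} and $\partial_rP_{\xi r}f=P_{\xi r}(\xi\Delta+\partial_r)f$.
\item[(iii)] If $z\in\cC_1$, $0<z\le1$ and $1/z\prec\ub^{-1}$, then $z^\alpha\omega(r,z^n)\in\cC_\alpha$ for every fixed smooth $\omega$. This follows from the chain rule, since the $i$-th derivative in $z$ of this expression, and of its $r$-derivatives, is $O(z^{\alpha-i})$.
\end{itemize}

\noindent\emph{Step 2: separating the linear part.} The function $Y=\Phi_\rho(z)^n$ solves the smooth equation $Y'=nY(1-q(Y))$, and $\Phi_\rho(z)=z\exp\big(\rho-\int_0^\rho q(Y)\big)$. The integral is a smooth function of $(\rho,z^n)$ that vanishes if either variable does. Hence
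\[
\Phi_\rho(z)=e^\rho z-\rho\,\Psi_\rho(z),\qquad\Psi_\rho(z)=z^{1+n}\omega(\rho,z^n),\qquad\Psi_0(z)=z-F(z),
\]
with $\omega$ smooth.

Fix $j\le N$, and put $\rho=r/j$ and $z_i[v]=P_\rho(T_\rho)^{i-1}v$ for $1\le i\le j$. Iterating the last formula gives
\begin{equation}\label{split}
(T_\rho)^jv=e^rP_rv-\frac rj\sum_{i=1}^je^{r-i\rho}P_{r-i\rho}\Psi_\rho\big(z_i[v]\big).
\end{equation}
For the exact solution, Duhamel's formula gives
\begin{equation}\label{exact}
u(t+r)=e^rP_r\ub-r\int_0^1e^{r-\xi r}P_{r-\xi r}\Psi_0\big(u(t+\xi r)\big)\,d\xi .
\end{equation}
Write $z_i=z_i[\ub]$. Since $z\le\Phi_\rho(z)\le1$ on $[0,1]$, \eqref{basic} shows that
\[
1\ge z_i\ge P_{i\rho}\ub\ge e^{-r}u(t+i\rho).
\]
So $1/z_i\prec\ub^{-1}$. By (i)--(iii) and induction on $i$, we get $z_i\in\cC_1$, $\Psi_\rho(z_i)\in\cC_{1+n}$ and $\Psi_\rho'(z_i)\in\cC_n$.

\medskip\noindent\emph{Step 3: the error of a step from the exact solution.} Because $\sum c_j=1$, the linear terms in \eqref{split} and \eqref{exact} cancel, and
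\[
M_r\ub-u(t+r)=r\,W(r),\qquad W\in\cC_{1+n}.
\]
We check the order conditions by the classical Lie series argument \cite[Ch.~III]{hlw}. Let $A$ and $B$ be the derivations, on smooth expressions in $v>0$ and its spatial derivatives, that commute with $\nabla$ and satisfy $Av=\Delta v$ and $Bv=F(v)$. They are the time derivatives along $P_r$ and $\Phi_r$. The Taylor series at $r=0$ of $u(t+r)$ and $(T_{r/j})^j\ub$ are therefore $e^{r(A+B)}v$ and $(e^{rA/j}e^{rB/j})^jv$, evaluated at $v=\ub$. By the Baker--Campbell--Hausdorff formula, as formal series,
\[
\big(e^{rA/j}e^{rB/j}\big)^j=\exp\Big(r(A+B)+\sum_{i\ge1}r^{i+1}j^{-i}Z_i\Big),
\]
with $Z_i$ independent of $r$ and $j$. For $k\ge1$, the coefficient of $r^k$ is thus a polynomial in $1/j$ of degree at most $k-1$, with constant term $(A+B)^k/k!$.

By \eqref{weights}, the Taylor coefficients of $rW(r)$ vanish up to order $N$. Those of $W$ therefore vanish up to order $N-1$, and Taylor's theorem gives
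\begin{equation}\label{cons}
\big|M_\tau\ub-u(t+\tau)\big|\le\tau^{N+1}\sup_r|\partial_r^NW|\prec\tau\,\delta^{2N}\,\ub^{1+n}.
\end{equation}

\noindent\emph{Step 4: the effect of a perturbation.} Take $r=\tau$, and let $\varphi=v-\ub$, so that $|\varphi|\le\eta\ub$. We claim that both $M_\tau v-M_\tau\ub$ and $Q(t+\tau,t)\varphi$ have the form
\begin{equation}\label{common}
e^\tau P_\tau\varphi-\tau\Lambda P_\tau\varphi+R,\qquad R\prec\tau(\delta\eta+\eta^2)\,\ub^{1+n}.
\end{equation}

On $[0,2]$ we have $\Phi_\rho'=1+O(\rho)$. By induction on $i$,
\[
z_i[v]-z_i=P_{i\rho}\varphi+O(\tau\eta)\,P_{i\rho}\ub .
\]
In particular, $|z_i[v]-z_i|\le(1+C\tau)\eta z_i\le\frac34z_i$ for small $\theta$. The function $\Psi_\rho'(z_i)$ lies in $\cC_n$ and equals $\Lambda$ at $r=0$, so $\Psi_\rho'(z_i)-\Lambda\prec\delta^2\ub^n$. Also $|\Psi_\rho''(z)|\le Cz^{n-1}$ on $(0,2]$. Taylor's theorem now gives
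\[
\Psi_\rho(z_i[v])-\Psi_\rho(z_i)-\Lambda P_{i\rho}\varphi\prec(\delta^2\eta+\eta^2)\,\ub^{1+n}.
\]
Insert this in \eqref{split}. Use \eqref{ruleP}, \eqref{ruleC}, $e^{\tau-i\rho}=1+O(\tau)$ and $P_{\tau-i\rho}P_{i\rho}=P_\tau$. We obtain the form \eqref{common} for $(T_{\tau/j})^jv-(T_{\tau/j})^j\ub$. Since $\sum c_j=1$, it holds for $M_\tau v-M_\tau\ub$ as well.

Finally let $w(r)=Q(t+r,t)\varphi$. As $F'$ is bounded, $w(r)=P_r\varphi+O(\tau\eta)P_r\ub$. By (i) and (iii), $1-F'(u(t+r))-\Lambda\prec\delta^2\ub^n$. Duhamel's formula reads
\[
w(\tau)=e^\tau P_\tau\varphi-\int_0^\tau e^{\tau-r}P_{\tau-r}\Big[\big(1-F'(u(t+r))\big)w(r)\Big]dr ,
\]
and \eqref{ruleP} and \eqref{ruleC} again give the form \eqref{common}. Subtracting the two expansions and adding \eqref{cons} proves the lemma. \qed

\end{document}
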